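\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill$\Box$\medskip}

\begin{document}
\title{Unextendible pairs of mutually unbiased bases\\ in almost all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Given two mutually unbiased bases of $\bC^d$, there is always a vector
unbiased to both \cite{IW}, but a count of equations makes one doubt that
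there is always a whole basis of such vectors. The doubt is hard to
confirm, since the vectors can be listed only for small $d$. In this
paper we prove, without listing them, that {\it for all $d$ outside a set
of density zero there is a pair of mutually unbiased bases of $\bC^d$
which is not contained in any triple} (Theorem \ref{main} and Corollary
\ref{density}). The dimensions are given by an explicit condition, and
they include all products of two different odd primes.

Equivalently, in almost every order there is a complex Hadamard matrix
with no unbiased mate, and the smallest unextendible set of mutually
unbiased bases has exactly two members. This is a counterpart of the
existence of Latin squares with no orthogonal mate \cite{Ev,WW}.

For $d\le5$ every pair extends to a triple. For $d=6$, Brierley and
Weigert \cite{BW} showed by computer algebra that the pair given by Tao's
matrix does not; the question is also discussed in \cite{JMMSW}. Grassl,
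McNulty, Mi\v sta and Paterek \cite{GMMP} studied the smallest size of an
unextendible set, which is at most three for $7\le d\le16$. The review
\cite[Section 6.10]{MW} records that no unextendible pair is known for any
$d>6$. Obstructions to extension are also a topic of the recent preprint
\cite{Sun}; we have not had access to its text and make no comparison
with it.

Our matrices come from iterating Di\c t\u a's construction \cite{Di}, with
generic parameters. From Haagerup's work on cyclic $p$-roots \cite{Ha} we
take two techniques: treating a vector and its conjugate as independent
unknowns, and controlling solutions at infinity by Chebotar\"ev's theorem.
The obstruction itself is the following. To each unbiased vector we attach
an algebraic function $\Phi$ of the parameters. The product of these
functions over a third basis would be a monomial. But along a suitable
hypersurface one of them has a pole, and none of them has a zero.

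\section{Definitions and formulation of the problem}
\label{sec-def}

A {\it Hadamard matrix} of order $d$ will mean a unitary matrix $H$ whose
entries have modulus $d^{-1/2}$. An example is
$F_d=d^{-1/2}(e^{2\pi ijl/d})_{j,l}$. A vector $x\in\bC^d$ is {\it
bi-unimodular} for $H$ if all entries of $x$ and of $Hx$ have modulus one.
The standard basis and the columns of $H^*$ are mutually unbiased, and a
third basis unbiased to both amounts to $d$ mutually orthogonal
bi-unimodular vectors. We call such a system a {\it mate} of $H$. Our
problem is to find Hadamard matrices with no mate.

\begin{definition}
\label{adm}
An integer $d$ is {\rm admissible} if $d=apb$ with positive integers
$a,b$ and a prime $p$ not dividing $a$, where
\begin{equation}
\label{window}
\frac{2p}{p-1}\le\frac ab<p,
\end{equation}
$a$ has an odd prime factor, and $b$ either is $1$ or has an odd prime
factor.
\end{definition}

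Note that (\ref{window}) forces $p\ge5$. Until Section \ref{sec-cor} we
fix an admissible $d=apb$.

We will describe our matrices by a directed network. A {\it vertex of size
$q$} has $q$ in-edges and $q$ out-edges, and $q$ will always be a prime.
A {\it block} of order $1$ is a single edge, which is both its input and
its output. A block of type $(q_1,\ldots,q_i)$, and of order
$q_1\cdots q_i$, consists of $q_i$ blocks of type $(q_1,\ldots,q_{i-1})$,
its {\it children}, together with $q_1\cdots q_{i-1}$ {\it top vertices}
of size $q_i$. Each top vertex receives one output from each child. The
inputs of the block are those of its children, and its outputs are the
out-edges of its top vertices. A {\it mirror block} is a block with all
edges reversed.

Our network has three parts:
\begin{itemize}
\item blocks $L(\beta,\lambda)$ of order $a$, for $0\le\beta<p$ and
$\lambda\in\bZ_b$;
\item {\it middle vertices} $M(\kappa,\lambda)$ of size $p$, for
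$\kappa\in\bZ_a$ and $\lambda\in\bZ_b$;
\item mirror blocks $R(\beta,\kappa)$ of order $b$, for $0\le\beta<p$ and
$\kappa\in\bZ_a$.
\end{itemize}
The $L(\beta,\lambda)$ have a common type beginning with an odd prime,
and so do the $R(\beta,\kappa)$ if $b>1$. Output number $\kappa$ of
$L(\beta,\lambda)$ is an in-edge of $M(\kappa,\lambda)$, and input number
$\lambda$ of $R(\beta,\kappa)$ is an out-edge of $M(\kappa,\lambda)$.

The numbering is chosen as follows. If the top vertices of
$L(\beta,\lambda)$ have size $q$, their sets of out-edges are the
intervals $\{jq,\ldots,jq+q-1\}$ of $\bZ_a$ when $\beta$ is even, and
these intervals shifted by $1$ when $\beta$ is odd. Thus:
\begin{itemize}
\item[$(*)$] If $\beta$ and $\beta'$ have opposite parity, then for every
$\kappa$ the outputs $\kappa$ and $\kappa+1$ leave the same vertex in at
least one of $L(\beta,\lambda)$ and $L(\beta',\lambda)$.
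\end{itemize}
If $b>1$, the inputs of the mirror blocks are numbered in the same way.

The vertices fall into $k\ge2$ layers. From now on $q_i$ denotes the size
of the vertices in layer $i$, so that $d=q_1\cdots q_k$, with $q_1$ and
$q_k$ odd. There are $d$ inputs and $d$ outputs, called {\it boundary
edges}, and each input is joined to each output by exactly one directed
path. Let $E$ be the set of the remaining, {\it interior}, edges. Let $V$
be the set of vertices and $\Gamma=(V,E)$. Cycles and connectedness in
$\Gamma$ refer to the underlying undirected graph. A {\it flow} is a
function on the edges whose in-sum equals its out-sum at each vertex. A
{\it circulation} is a flow vanishing on the boundary edges. Each cycle
gives a circulation with values $0,\pm1$, and these span all circulations.

Number the in-edges and the out-edges of each vertex in any way, and let
a vertex of size $q$ act by $F_q$. Layer $i$ then acts by a unitary
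matrix $U_i$. Give each $e\in E$ a nonzero parameter $Q_e$, let $D_i$ be
the diagonal matrix of the parameters between layers $i$ and $i+1$, and put
\begin{equation}
\label{H}
H=H(Q)=U_kD_{k-1}U_{k-1}\cdots D_1U_1 .
\end{equation}
By the uniqueness of paths, $H$ is a Hadamard matrix when all $|Q_e|=1$.
We say that $Q$ is {\it generic} if the $Q_e$ have modulus one and are
algebraically independent over $\Qb$. Almost every point of the torus
is generic.

The following notions make sense over any field containing $\Qb$. A {\it
state} at a vertex of size $q$ is a vector indexed by its $2q$ edges,
whose out-part is $F_q$ times its in-part. A {\it dual state} is defined
likewise with $\overline{F_q}=F_q^{-T}$. Given vectors $x$ and $y$, put
\[
\xi=Hx,\qquad \eta=H^{-T}y .
\]
Computing these layer by layer produces a state $z^v$ and a dual state
$w^v$ at each vertex $v$. Along an interior edge $e$ the entry of the
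state is multiplied by $Q_e$, and that of the dual state by $Q_e^{-1}$.
Hence the {\it mass}
\[
m_e=m_e(x,y)=z^v_ew^v_e
\]
is the same at both ends of $e$. The masses form a flow, with boundary
values $x_jy_j$ and $\xi_j\eta_j$. Writing
$\partial_e=Q_e\,\partial/\partial Q_e$, we get from (\ref{H})
\begin{equation}
\label{mass}
m_e=\eta^T(\partial_eH)\,x\qquad(e\in E).
\end{equation}
When all $|Q_e|=1$ and $x$ is bi-unimodular, we always take $y=\bar x$.
Then $w^v=\overline{z^v}$, all masses are nonnegative, and all boundary
masses are $1$.

As an example, let $d=15$, $a=3$, $p=5$, $b=1$. Then $\Gamma$ is the
complete bipartite graph $K_{5,3}$, and
\[
H_{(\kappa,l),(\beta,j)}=15^{-1/2}\,e^{2\pi i\beta l/5}\,
Q_{\beta\kappa}\,e^{2\pi ij\kappa/3}
\qquad(j,\kappa\in\bZ_3,\ \beta,l\in\bZ_5).
\]

\section{Algebraic and combinatorial results needed}
\label{sec-tools}

Chebotar\"ev's theorem says that for a prime $q$ all minors of $F_q$ are
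nonzero. It follows that, over any field containing $\Qb$,
\begin{equation}
\label{unc}
\mbox{a nonzero state or dual state has at least $q+1$ nonzero entries.}
\end{equation}
See \cite{Tao} or \cite[Section 3]{Ha}. Our first lemma is a version, for
valuations, of the compactness argument in \cite[Lemma 5.1]{Ha}.

\begin{lemma}
\label{local}
Let $z$ be a nonzero state and $w$ a nonzero dual state at a vertex, over
a field containing $\Qb$, and put $m_e=z_ew_e$.

{\rm(a)} Let $\nu$ be a valuation which is trivial on $\Qb$. Put
$\alpha=\min\nu(z_e)$ and $\alpha'=\min\nu(w_e)$, and let $J$ be the set
of edges where $\nu(m_e)$ is least. Then $\nu(z_e)=\alpha$ and
$\nu(w_e)=\alpha'$ for all $e\in J$. If $|J|=2$, no edge has $z_e=w_e=0$.

{\rm(b)} All products $z_ew_{e'}$ are integral over the $\Qb$-algebra
generated by the masses.
\end{lemma}

\bproof
Scale $z$ and $w$ so that $\alpha=\alpha'=0$, and pass to the residue
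field. By (\ref{unc}) the two reductions have supports of size at least
$q+1$ among the $2q$ edges. These supports therefore meet, and their
intersection is $J$. If $|J|=2$, their union contains every edge. This
proves (a). By (a), each valuation ring containing $\Qb$ and the masses
contains all the $z_ew_{e'}$, which proves (b).
\eproof

The next proof uses the device of Frenkel's proof \cite{Fr} of
Chebotar\"ev's theorem.

\begin{lemma}
\label{padic}
Let $z\in\bC^p$. Suppose that all $|z_j|^2$ and all $|(F_pz)_l|^2$ are
integers, and that some $|z_j|^2$ is not divisible by $p$. Then $z$ has at
least $(p+1)/2$ nonzero entries.
\end{lemma}

\bproof
Let $s$ be the number of nonzero entries, and let $\zeta=e^{2\pi i/p}$.
In $\bC[t]/(t^p-1)$ put $g=\sum z_jt^j$ and $h=\sum\bar z_jt^{-j}$. By
Fourier inversion, the coefficient of $t^j$ in $gh$ is
$\sum_l|(F_pz)_l|^2\zeta^{-jl}$. These coefficients are algebraic
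integers, all congruent modulo $1-\zeta$.

Extend the $p$-adic absolute value to $\bC$, and divide each of $g$ and
$h$ by a coefficient of largest absolute value. The product of the two
divisors has absolute value at least $1$, since some $z_j\bar z_j$ is a
$p$-adic unit. In the residue field we obtain nonzero polynomials
$g_0,h_0$ of degree less than $p$, each with at most $s$ terms, such that
\[
g_0h_0\equiv c\,(1+t+\cdots+t^{p-1})=c\,(t-1)^{p-1}\pmod{(t-1)^p}
\]
for some constant $c$. A polynomial $\sum c_jt^j$ divisible by $(t-1)^s$
satisfies $\sum c_jj^i=0$ for $0\le i<s$. By Vandermonde's determinant,
neither $g_0$ nor $h_0$ can do so. Hence $2(s-1)\ge p-1$.
\eproof

\begin{lemma}
\label{conn}
The graph $\Gamma$ has no multiple edges, and it is connected after the
removal of at most two vertices.
\end{lemma}

\bproof
The first statement follows from the uniqueness of paths. A vertex outside
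the first layer leads to at most $d/q_1\le d/3$ outputs. So there is an
output which cannot be reached from any removed vertex outside the first
layer. Its vertex is still joined to all remaining vertices of the first
layer. Symmetrically, all remaining vertices of the last layer are joined
to each other. Finally, from a vertex in any other layer there are two
forward paths to the last layer and two backward paths to the first, and
these four paths meet only at that vertex. One of them survives.
\eproof

In particular $\Gamma$ is $2$-connected, so any two of its edges lie on a
common cycle.

\section{Reduction to vectors with positive masses}
\label{sec-red}

In this section and the next, $Q$ is generic unless it is explicitly
allowed to vary, and $K$ is the algebraic closure of $\Qb(Q)$ in $\bC$.
A vector is {\it normalized} if its first entry is $1$.

\begin{proposition}
\label{full}
If $x$ is a normalized bi-unimodular vector for $H(Q)$, then all its
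masses are positive, and $x\in K^d$.
\end{proposition}

We fix $x$, and let $\Gamma_x$ be the subgraph of $\Gamma$ formed by the
edges of positive mass. A vertex is {\it full} if all its edges have
positive mass. The proof needs two lemmas.

\begin{lemma}
\label{cycle}
The masses belong to $K$, and every vertex on a cycle of $\Gamma_x$ is
full.
\end{lemma}

\bproof
Let the cycles $c_1,\ldots,c_n$ form a basis of the circulations on
$\Gamma_x$; any given cycle may be taken as $c_1$. The masses solve a
linear system with rational coefficients, so
\[
m=m^0+t_1c_1+\cdots+t_nc_n
\]
with a rational flow $m^0$. If $e,e'$ are edges of positive mass at $v$,
then
\begin{equation}
\label{ratio}
z^v_e/z^v_{e'}=z^v_ew^v_{e'}/m_{e'}
\end{equation}
is algebraic over $\Qb(t_1,\ldots,t_n)$ by Lemma \ref{local}(b). Going
round $c_i$, we see that the monomial $\prod_eQ_e^{c_i(e)}$ is a product
of such ratios. These $n$ monomials are algebraically independent.
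Therefore $t_1,\ldots,t_n$ are algebraically independent too, and they
are algebraic over the field generated by the monomials. So the masses
are in $K$.

Now take the valuation ``minus the degree in $t_1$'' on
$\Qb(t_1,\ldots,t_n)$, and extend it to $\bC$. At a vertex of $c_1$,
exactly two masses have valuation $-1$, and the others have nonnegative
valuation. By Lemma \ref{local}(a), and since $w^v=\overline{z^v}$, the
vertex is full.
\eproof

Each edge before the middle layer is an output of exactly one block, if
we count children, their children, and so on. We call the edge {\it pure}
if it is the only output of that block with positive mass. Its mass is
then the order of the block. Pure edges after the middle layer are defined
in the same way by mirror blocks. Boundary edges are pure. An edge of
positive mass which is not pure is {\it mixed}.

At a middle vertex each in-edge has mass at most $a$, and each out-edge
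has mass at most $b$. So the total mass passing through a middle vertex
is at most $pb$.

\begin{lemma}
\label{mixed}
No vertex has exactly one mixed edge, and there exist mixed edges.
\end{lemma}

\bproof
Let $v$ be a top vertex of a block, carrying positive mass. If two of its
out-edges have positive mass, both are mixed. Otherwise there is one such
out-edge $e$, and all in-edges have positive mass by (\ref{unc}). In this
case $e$ is pure if and only if all the mass of the block passes through
$v$, that is, if and only if all in-edges of $v$ are pure. So $v$ cannot
have exactly one mixed edge. The same holds in mirror blocks.

It remains to show that a middle vertex carrying a total mass $\mu>0$ has
at least two mixed edges. Suppose that it has at most one. Then all its
masses are integers, because the pure ones are and the masses form a
flow. Let $s$ be the number of its in-edges of positive mass.

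If $s=1$, the $p$ out-edges have equal masses, and at least one of them is
pure. Thus $pb=\mu\le a$, contrary to (\ref{window}).

If $s\ge2$, at least $s-1$ in-edges are pure and have mass $a$, which is
not divisible by $p$. Lemma \ref{padic} gives $s\ge(p+1)/2$. Hence, by
(\ref{window}),
\[
\mu>(s-1)a\ge\tfrac12(p-1)a\ge pb,
\]
which is impossible.
\eproof

\noindent{\bf Proof of Proposition \ref{full}:}
The mixed edges form a nonempty graph of minimum degree at least two.
Delete its bridges. The resulting components, joined by the bridges, form
a forest. Let $C$ be a component meeting at most one bridge, and call that
bridge $e^*$ if it exists. Then $C$ is not a single vertex, so each vertex
and each edge of $C$ lies on a cycle in $C$. By Lemma \ref{cycle}, {\it
all vertices of $C$ are full, and every edge at a vertex of $C$ is pure,
or belongs to $C$, or is $e^*$.}

A vertex of $C$ before the middle layer has at least two out-edges, all
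mixed, so one of them belongs to $C$. The mirror statement holds after the
middle layer. Hence $C$ contains a middle vertex.

We claim that if $C$ contains $M(\kappa_0,\lambda)$, then the set
$\Sigma=\{\kappa:M(\kappa,\lambda)\in C\}$ is all of $\bZ_a$. Some in-edge
of $M(\kappa_0,\lambda)$ belongs to $C$, since otherwise $p-1$ of them are
pure, with total mass $(p-1)a>pb$. A cycle in $C$ through this edge uses a
second output of the same block, so $|\Sigma|\ge2$. For every $\beta$, the
outputs $\kappa\in\Sigma$ of $L(\beta,\lambda)$ have positive mass, and
are therefore mixed. If $e^*$ is not an output of $L(\beta,\lambda)$, they
belong to $C$, and so do their top vertices and all out-edges of those
vertices. Since $p\ge5$, this applies to some even $\beta$ and to some odd
$\beta$. By $(*)$ we have $\Sigma+1\subseteq\Sigma$, which proves the
claim.

If $b=1$, we have shown that $C$ contains all middle vertices. Let $b>1$.
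For the above $\lambda$, the $ap$ out-edges of the vertices
$M(\kappa,\lambda)$ have total mass $ap<(ap-1)b$. So at least two of them
are not pure, and one belongs to $C$. The mirror image of the preceding
argument gives a $\kappa$ such that $M(\kappa,\lambda')\in C$ for all
$\lambda'\in\bZ_b$. By the claim, $C$ again contains all middle vertices.

We now work outwards from the middle. Suppose that all outputs of a block
$B$ of order greater than $1$ have positive mass, and that their heads are
joined to each other in $\Gamma_x$ outside $B$. Then each top vertex of
$B$ lies on a cycle of $\Gamma_x$, and so is full. It follows that the
children of $B$ have the same two properties. By induction, all edges of
$B$ have positive mass. This applies to $B=L(\beta,\lambda)$: by $(*)$,
the heads are joined through the top vertices of two other blocks whose
indices have opposite parity. It applies in the same way to the mirror
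blocks. Thus all masses are positive.

Finally, all the ratios (\ref{ratio}) lie in $K$, as do the $Q_e$. Since
$\Gamma$ is connected and $x$ is normalized, $x\in K^d$.
\eproof

\section{Solution of the extension problem}
\label{sec-main}

\begin{theorem}
\label{main}
Let $d$ be admissible and let $Q$ be generic. Then $H(Q)$ has no mate.
More generally, for no $n\ge1$ are there bi-unimodular vectors
$x^{(1)},\ldots,x^{(n)}$ for $H(Q)$ with
\begin{equation}
\label{frame}
\sum_{i=1}^n x^{(i)}x^{(i)*}=nI .
\end{equation}
\end{theorem}

We prepare the proof with three lemmas. In the first, $Q$ varies. Let
$\cZ$ be the set of all
\[
(Q,x,y,\epsilon)\in(\bC\setminus\{0\})^E\times\bC^d\times\bC^d\times\bC
\]
for which all boundary masses equal $\epsilon$ and all interior masses are
nonzero. This is an affine variety defined over $\Qb$. Note that
$\epsilon=0$ is allowed.

\begin{lemma}
\label{irred}
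The variety $\cZ$ is irreducible, of dimension $|E|+2$.
\end{lemma}

\bproof
One of the $2d$ boundary equations follows from the others, since
$y^Tx=\eta^T\xi$. So each component of $\cZ$ has dimension at least
$|E|+2$. The masses map $\cZ$ to the vector space $\cF$ of flows with
equal boundary values, which has dimension $|E|-|V|+2$.

A point of $\cZ$ is the same thing as a family of pairs $(z^v,w^v)$ whose
masses equal $\epsilon$ on the boundary edges, and are nonzero and agree at
the two ends of each interior edge. Indeed, $Q_e$ is recovered as the
ratio of the two entries $z^v_e$. By Lemma \ref{local}(b), the masses leave
finitely many choices for each matrix $z^v(w^v)^T$, and this matrix
determines the pair up to one scaling. So the fibres over $\cF$ have
dimension at most $|V|$. Every component of $\cZ$ therefore dominates
$\cF$ and has dimension $|E|+2$. It suffices to show that the preimage of
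some dense open subset of $\cF$ is irreducible. By scaling $y$, we may
work over the affine space $\cF_1$ of flows with boundary values $1$.

For a vertex $v$ of size $q$, let $A_v$ be the affine space of functions
on its edges which have equal in-sum and out-sum and take the value $1$ on
boundary edges. The restriction $\pi_v:\cF_1\to A_v$ is onto, because any
two interior edges at $v$ lie on a cycle. Let $Y_v$ be the variety of
nonzero matrices $zw^T$, with $z$ a state and $w$ a dual state, whose
diagonal lies in $A_v$. In the first or last layer, $Y_v$ is a torus of
dimension $q-1$. In the other layers, it is isomorphic to the variety of
$q\times q$ matrices of rank one. In all cases $Y_v$ is smooth and
irreducible, and has the dimension of $A_v$. By Lemma \ref{local}, the
diagonal map $Y_v\to A_v$ is finite over $A_v\setminus\{0\}$.

Over a dense open subset of $\cF_1$, the variety $\cZ$ is a
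$(\bC\setminus\{0\})^V$-bundle over the fibre product of the pulled-back
coverings $Y_v\to A_v$. We must show that this fibre product is
irreducible. We do so by comparing branch divisors.

First, {\it no hyperplane $m_e=c$ in $A_v$ is a branch divisor.} For this
it is enough that the differential of $m_e$ on $Y_v$ vanishes only in
codimension at least two. Outside the first and last layers, it vanishes
only where $z_e=w_e=0$. In the first or last layer we have $q\ge3$, and in
suitable homogeneous coordinates on the torus
\[
q\,m_e=\Big(\sum_{j=1}^qu_j\Big)\Big(\sum_{j=1}^qu_j^{-1}\Big).
\]
At a critical point, either all $u_j^2$ are equal or both sums vanish. The
first condition defines a finite set. The second has codimension two,
since the second sum does not vanish at the point $(1,\ldots,1,1-q)$ of
the hyperplane $\sum u_j=0$.

Next, {\it different vertices $v,v'$ have no common branch divisor in
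$\cF_1$.} Suppose that an irreducible polynomial $h$ on $A_v$ defines a
branch divisor, and that $h\circ\pi_v$ factors through $\pi_{v'}$. Then
$h$ is invariant under translation by the restriction of any cycle which
avoids $v'$. By Lemma \ref{conn}, any two interior edges at $v$ not ending
in $v'$ lie on such a cycle. Hence $v$ and $v'$ are joined by an edge $e$,
and $h$ depends only on $m_e$. This has just been excluded.

Let $G_v$ be the Galois group of the Galois closure of $Y_v\to A_v$. It is
generated by the inertia groups of the branch divisors, by the purity of
the branch locus and because affine space is simply connected. Pulling back
by the affine surjection $\pi_v$ changes neither $G_v$ nor these inertia
groups. Let $G\subseteq\prod_vG_v$ be the Galois group of the compositum
over $\bC(\cF_1)$. An inertia group in $G$ of a branch divisor of $v$ is
trivial in every factor but $G_v$, and each inertia group in $G_v$ arises
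in this way. Thus $G=\prod_vG_v$. This group is transitive on the product
of the fibres, so the fibre product is irreducible.
\eproof

For a set $S$ of inputs and a set $T$ of outputs, let $H[T,S]$ be the
corresponding submatrix. Suppose that $|S|=|T|$, and expand
$\det H[T,S]$ by the Cauchy--Binet formula applied to (\ref{H}). There is
one term for each flow $\phi$ with values in $\{0,1\}$ whose boundary
values are the indicator functions of $S$ and $T$. This term is
$\prod_eQ_e^{\phi(e)}$ times a signed product of minors of the matrices
$F_{q_i}$, and it is nonzero by Chebotar\"ev's theorem. In particular,
a nonzero minor has degree at most one in each $Q_e$, and it is
homogeneous of total degree $(k-1)|S|$.

\begin{lemma}
\label{minor}
There are sets $S_0,T_0$ of a common size $r<d/2$ such that the polynomial
$f=\det H[T_0,S_0]\in\Qb[Q]$ is irreducible and involves every $Q_e$.
\end{lemma}

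\bproof
Put $q=\min(q_1,q_k)\ge3$ and $r=d/q$. By symmetry we may assume $q=q_1$.
Let $S_0$ contain one input of each vertex of the first layer. Since
$1\le q_k/q\le q_k-1$, we can choose $T_0$ of size $r$ containing some,
but not all, outputs of each vertex of the last layer.

Send the amount $1/r$ along each path from $S_0$ to $T_0$. This gives a
flow whose boundary values are the indicator functions of $S_0$ and $T_0$.
Consider an interior edge. The number of inputs leading to it, times the
number of outputs reached from it, is $d$. A proportion $1/q$ of these
inputs lies in $S_0$, and a proportion $\tau$ of these outputs lies in
$T_0$, where $0<\tau<1$. So the edge carries $\tau d/(qr)=\tau$.

Thus the polytope of flows with these boundary values and with values in
$[0,1]$ has a point strictly between $0$ and $1$ on all of $E$. By the
integrality theorem for flows its vertices are integral, so they are the
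exponents of $f$. Hence $f\ne0$, and the differences of its exponents
span the space of all circulations. As each edge lies on a cycle, $f$
involves every variable.

Suppose $f=f_1f_2$ with nonconstant factors. Since $f$ has degree one in
each variable, the factors involve complementary sets $E_1,E_2$ of
edges. The set of exponents of $f$ is then a Cartesian product, so the
restriction of any circulation to $E_1$ is a circulation. This is false
for a cycle meeting both $E_1$ and $E_2$.
\eproof

For a normalized bi-unimodular vector $x$, we put
\[
\Phi(x)=\prod_{j=1}^d\frac{\xi_j}{x_j}.
\]
This is a product of powers of linear forms in $x$, a kind of function
whose critical points are studied in \cite{Va}, and $x$ is one of its
critical points. By Proposition \ref{full}, $\Phi(x)\in K$. The
derivations $\partial_e$ extend uniquely from $\Qb(Q)$ to $K$. Since
$y_j=1/x_j$, $\eta_j=1/\xi_j$ and $\eta^TH=y^T$, formula (\ref{mass}) gives
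\begin{equation}
\label{dlog}
\frac{\partial_e\Phi(x)}{\Phi(x)}
=\eta^T\partial_e(Hx)-y^T\partial_ex=m_e\qquad(e\in E).
\end{equation}

\begin{lemma}
\label{pole}
Let $\nu$ be a valuation of $K$ extending the $f$-adic valuation of
$\Qb(Q)$, with $\nu(f)=1$. Let $x$ be a normalized bi-unimodular vector.

{\rm(a)} If $\nu(m_e)=-\gamma<0$ for all $e\in E$, then
$\nu(\Phi(x))=\gamma(2r-d)<0$.

{\rm(b)} In every case, $\nu(\Phi(x))\le0$.
\end{lemma}

\bproof
(a) The boundary masses have valuation $0$. So at each vertex, the set $J$
of Lemma \ref{local}(a) consists of the interior edges. All $\nu(Q_e)$ are
$0$ and $\Gamma$ is connected, so $\alpha$ and $\alpha'$ are the same at
all vertices. We scale $x$ and $y$ separately so that $\alpha=\alpha'=0$.
This does not change $\Phi(x)$, and the boundary masses now have valuation
$\gamma$.

Denote reduction to the residue field $K^0$ by a superscript $0$. The
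states of $x^0$ and the dual states of $y^0$ are nonzero on every interior
edge, and $x^0_jy^0_j=\xi^0_j\eta^0_j=0$ for all $j$. Let $S$ be {\it any}
set which contains $\supp x^0$ and is disjoint from $\supp y^0$. Let $T$
be {\it any} set which contains $\supp\eta^0$ and is disjoint from
$\supp\xi^0$. Extending vectors by zero, we let $X$ and $Y$ be the right
and left kernels of $H^0[T,S]$. Then $x^0\in X$ and $\eta^0\in Y$.

Take $x'\in X$ and $\eta'\in Y$, and put $y'=(H^0)^T\eta'$. Apply a
$\Qb$-derivation $\delta$ of $K^0$ to the equation $\eta'^TH^0x'=0$. The
terms with $\delta x'$ and $\delta\eta'$ vanish, since these vectors are
supported in $S$ and $T$. By (\ref{mass}) there remains
\[
\sum_{e\in E}m_e(x',y')\,\frac{\delta Q^0_e}{Q^0_e}=0 .
\]
The field $K^0$ is algebraic over $\Qb(Q^0)$, which has transcendence
degree $|E|-1$. So the vectors $(\delta Q^0_e/Q^0_e)_{e\in E}$ fill a
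hyperplane, and all the vectors $(m_e(x',y'))_{e\in E}$ lie on one line.
For $y'=y^0$, this vector is an injective linear function of $x'$, because
the dual states of $y^0$ have no zero on $E$. Hence $\dim X=1$. In the same
way $\dim Y=1$.

It follows that $|S|=|T|$, and that the adjugate of $H^0[T,S]$ is a
nonzero multiple of $x^0(\eta^0)^T$. Thus $g=\det H[T,S]$ vanishes at
$Q^0$, while $(\partial_eg)(Q^0)$ is a nonzero multiple of
$m_e(x^0,y^0)\ne0$. So $g$ is a nonzero polynomial divisible by $f$. Now
$g$ has degree at most one in each variable, and $f$ involves all of them.
Hence $g$ is a constant multiple of $f$, and comparing total degrees gives
$|S|=|T|=r$.

This holds for all permitted $S$ and $T$, so there is only one choice of
each. That is, $\supp x^0$ and $\supp y^0$ are complementary, of sizes $r$
and $d-r$, and so are $\supp\eta^0$ and $\supp\xi^0$. Consequently $d-r$
of the $x_j$ and $r$ of the $\xi_j$ have valuation $\gamma$, and the
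others have valuation $0$. This proves (a).

(b) Let $\rho=\nu(\Phi(x))$, and suppose $\rho\ne0$. Since $f$ has degree
one in each variable, $\Qb(Q)=K_1(f)$, where $K_1$ is generated by all the
$Q_e$ but one. The valuation $\nu$ is induced by an embedding of $K$ in the
field of Puiseux series in $f$ over $\overline{K_1}$. There $\partial_e$
acts as $(\partial_ef)\,\partial/\partial f$ plus a derivation of the
coefficients. By (\ref{dlog}),
\[
m_e=\rho\,\frac{\partial_ef}{f}+(\mbox{terms of valuation}>-1).
\]
The polynomial $\partial_ef$ is $Q_e$ times a nonzero polynomial in the
other variables, so it is not divisible by $f$. Hence $\nu(m_e)=-1$ for
all $e\in E$, and (a) gives $\rho<0$.
\eproof

\noindent{\bf Proof of Theorem \ref{main}:}
A mate satisfies (\ref{frame}) with $n=d$. So assume (\ref{frame}), and
normalize the vectors $x^{(i)}$. By (\ref{mass}) and (\ref{frame}), the
sum of their masses on an edge $e\in E$ is
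$n\operatorname{tr}(H^{-1}\partial_eH)=n$. By (\ref{dlog}), every
$\partial_e$ annihilates $\prod_i\Phi(x^{(i)})/\prod_eQ_e^n$. Therefore
\begin{equation}
\label{monomial}
\prod_{i=1}^n\Phi(x^{(i)})=c\prod_{e\in E}Q_e^n,\qquad 0\ne c\in\Qb .
\end{equation}
We will find a valuation for which $x=x^{(1)}$ satisfies the hypothesis
of Lemma \ref{pole}(a).

Let $Q^0$ be the generic point of the hypersurface $f=0$, and put
$H^0=H(Q^0)$. All $Q^0_e$ and all $(\partial_ef)(Q^0)$ are nonzero. So the
singular matrix $H^0[T_0,S_0]$ has an adjugate of rank one. Write it as
$x^0(\eta^0)^T$, extend the two kernel vectors $x^0,\eta^0$ by zero, and
put $y^0=(H^0)^T\eta^0$. The boundary masses of $(x^0,y^0)$ vanish, and by
(\ref{mass}) its interior masses are the $(\partial_ef)(Q^0)$. Thus
\[
P^0=(Q^0,x^0,y^0,0)
\]
is a point of $\cZ$, with coordinates in $\Qb(Q^0)$.

Let $s,t$ be indeterminates. By Proposition \ref{full},
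\[
P=(Q,sx,ty,st)
\]
is a point of $\cZ$ with coordinates in $K(s,t)$. They generate a field of
transcendence degree $|E|+2$ over $\Qb$. By Lemma \ref{irred}, evaluation
at $P$ embeds the coordinate ring $\Qb[\cZ]$ in $K(s,t)$. By Chevalley's
extension theorem, $K(s,t)$ has a valuation $\nu$ which is nonnegative on
this ring, and positive exactly on those of its elements which vanish at
$P^0$.

The centre of $\nu$ on $\Qb[Q]$ is the ideal $(f)$. So, after
normalization, the restriction of $\nu$ to $K$ extends the $f$-adic
valuation. Moreover $\nu(st)>0$, while $\nu(st\,m_e(x,y))=0$ for all
$e\in E$. The interior masses of $x$ thus have a common negative
valuation.

Lemma \ref{pole} now gives $\nu(\Phi(x^{(1)}))<0$, and
$\nu(\Phi(x^{(i)}))\le0$ for every $i$. But the right-hand side of
(\ref{monomial}) has valuation $0$. This contradiction proves the theorem.
\eproof

\section{Consequences (Which dimensions are covered)}
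\label{sec-cor}

If $p$ is a prime, $a<p$, and $a$ has an odd prime factor, then $ap$ is
admissible with $b=1$. So Theorem \ref{main} applies to every product of
two different odd primes, and to even dimensions such as $42$, $66$ and
$78$. The transcendental parameters can also be removed.

\begin{corollary}
\label{butson}
Let $d$ be admissible. The unimodular $Q$ for which $H(Q)$ has no mate
form an open set of full measure in the torus. In particular, there is a
Hadamard matrix $H$ of order $d$ with no mate such that all entries of
$\sqrt d\,H$ are roots of unity.
\end{corollary}

\bproof
By compactness, the set of $Q$ for which a mate exists is closed. Its
complement contains all generic points, and being open and nonempty, it
contains a point whose coordinates are roots of unity.
\eproof

\begin{corollary}
\label{density}
The dimensions $d$ in which there is a pair of mutually unbiased bases not
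contained in any triple have natural density one.
\end{corollary}

\bproof
We show that almost all $d$ are admissible. Fix a large $R$. Let $p$ be
the largest prime factor of $d$, and let $q$ be the largest prime factor
of $d/p$. Suppose that
\begin{itemize}
\item[(i)] $d$ has odd prime factors $\ell_1<\ell_2<\ell_3\le R$, and
\item[(ii)] $p>R^2q$.
\end{itemize}
Distribute the prime factors of $d/(p\ell_1\ell_2\ell_3)$ between two
products, one at a time, always giving the next prime to the smaller
product. We obtain $d=p\ell_1\ell_2\ell_3a'b'$ with $1\le a'/b'\le q$. Put
$a=a'\ell_2\ell_3$ and $b=b'\ell_1$. Then $p$ does not divide $a$, and
$3<a/b\le R^2q<p$. So $d$ is admissible.

The density of the integers violating (i) tends to $0$ as $R\to\infty$,
since the sum of the reciprocals of the primes diverges. For fixed $R$,
consider the integers violating (ii). For any $u$, those with $p\le u$
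have density zero. By Mertens' theorem, those with $p>u$ have upper
density at most
\[
\sum_{p>u}\frac1p\sum_{p/R^2\le q\le p}\frac1q
=O_R\Big(\sum_{p>u}\frac1{p\log p}\Big),
\]
where the sums run over primes. This tends to $0$ as $u\to\infty$. So (ii)
holds for almost all $d$, and we finish by letting $R\to\infty$.
\eproof

\begin{remark}{\rm
We do not decide the question in every dimension. An admissible number has
at least two different odd prime factors, so prime powers and dimensions
such as $10$, $12$ and $14$ are not covered. The oddness of $q_1$ and $q_k$
is what allows $r<d/2$ in Lemma \ref{minor}, and hence the strict sign in
Lemma \ref{pole}. In dimension $6$, where this fails, the computations in
\cite{BW,JMMSW} indicate that every member of the corresponding Fourier
family does have a mate.}
\end{remark}

\end{document}
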